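\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\mum{{\mu_m}}
\def\Hp{{H_{\mathrm{prim}}}}
\def\Lin{{\mathrm{Lin}}}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\Gal{\operatorname{Gal}}
\def\gs{{\mathfrak g}}
\newcommand\op[2]{{{}^{#1}\!{#2}}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{bsp}[defi]{Example}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{lemmadefi}[defi]{Lemma/ Definition}
\newtheorem{bem}[defi]{Remark}
\newtheorem{satz}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{reminder}[defi]{Reminder}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Forms of Fermat equations over arbitrary fields]{On the Integral Cohomology and the Zeta Function of Forms of Fermat Equations over Arbitrary Fields}
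\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Galois module $H^*(\bar Y,\Z_l)$ for every form $Y$ of a Fermat hypersurface, in every degree and dimension, over every field $k$ and for every prime $l\ne\operatorname{char}k$. Apart from the Hermitian case, which is treated separately, the answer is an ideal of a group ring, twisted by a cocycle that we characterize by Gauss sums. In particular we obtain the zeta function of every form over every finite field, which solves a problem left open by Br\"unjes. Over a number field we write the Hasse--Weil zeta function in terms of explicit Hecke $L$-functions.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Fermat equation}
\[
  P:\ X_1^m+\ldots+X_n^m=0
\]
has been a testing ground for arithmetic geometry since Weil counted its solutions over finite fields by Gauss sums \cite{W1} and recognized the resulting Jacobi sums as Hecke characters \cite{W2}. A \emph{form} of $P$ over a field $k$ is an equation that turns into $P$ after a linear substitution over $\bar k$. Diagonal equations are forms, but a form need not look diagonal at all. For instance,
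\begin{equation}\label{eqintro}
\begin{split}
 0={}&x^7+y^7+z^7+x^4y^3+x^2y^5+xy^6+x^4z^3+x^2z^5+xz^6\\
     &+y^4z^3+y^2z^5+yz^6+x^4yz^2+x^2y^4z+xy^2z^4
\end{split}
\end{equation}
is a form of $X_1^7+X_2^7+X_3^7$ over $\F_2$.

If $Y$ is the hypersurface of a form over $\F_q$ and $m$ is prime to $q$, its zeta function is
\begin{equation}\label{eqzeta}
  \zeta(Y,T)=P_Y(T)^{(-1)^{n+1}}\prod_{i=0}^{n-2}\frac1{1-q^iT},
\end{equation}
where $P_Y(T)=\det\bigl(1-F^*T\mid H^{n-2}_{\mathrm{prim}}(\bar Y,\Q_l)\bigr)$ and $F^*$ is the geometric Frobenius. Br\"unjes classified the forms of $P$ over arbitrary fields in which $m!$ is invertible. His main theorem \cite[4.11]{Br1} (see also the monograph \cite{Br2}) computes the Galois representation on $H^{n-2}(\bar Y,\Q_l)$ under the hypotheses
\[
  k\text{ is finite},\qquad \mum\subseteq k,\qquad \operatorname{char}k>m,\qquad l\equiv1\pmod m .
\]
Without the roots of unity he settles some special cases, and he poses the general case as an open problem \cite[\S5]{Br1}. Forms of Fermat hypersurfaces over finite fields were recently counted by Liendo and V\'asquez \cite{LV}.

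Results over other fields, or with integral coefficients, concern narrower classes of forms. The integral homology of the complex Fermat hypersurface goes back to Pham \cite{Ph}, see also \cite{Lo}. For the Fermat curve, the Galois action on it is given by the adelic beta function of Ihara and Anderson \cite{Ih,A1,A2}, see also \cite{Ot}. Gvirtz and Skorobogatov \cite{GS} describe the integral Galois module of diagonal surfaces over $\Q(\mum)$, and treat the ground field $\Q$ for $m=4$. Products of Gauss sums of different extension fields, and the Hecke characters they define, were studied by Weil \cite{W3} and Deligne \cite[Sommes trig.]{De}.

Our aim is to remove all four hypotheses above and to replace $\Q_l$ by $\Z_l$, including the primes $l$ dividing $m$. We also admit forms that live in a Severi--Brauer variety instead of a projective space. Put $A=\mu_m^n/\mum$. A form is usually given by a cocycle $\sigma\mapsto t_\sigma s_\sigma$ with values in $A\rtimes S_n$. We show that its primitive cohomology is then, up to a Tate twist, a principal ideal of $\Z_l[A]$ on which $\sigma$ acts by
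\[
  f\longmapsto\sgn(s_\sigma)\,t_\sigma\,B_\sigma\cdot\op{s_\sigma\sigma}f ,
\]
where $B_\sigma$ is a product of beta functions. Only those character values of $B_\sigma$ that come from fixed characters are visible in point counts, and they are products of Gauss sums. If $l$ divides $m$, a rational representation does not in general determine its lattice. We prove that nevertheless \emph{these Gauss sums, taken at one explicit higher level, determine $B$ integrally up to a coboundary}. If $m-1$ is a power of the characteristic, there are further forms, coming from a finite unitary group, and we determine their integral cohomology too.

In Section 1 we sort the forms into these two classes. Section 2 describes the lattice and defines $B$, Section 3 evaluates $B$, and Section 4 proves that these values characterize it. Section 5 deals with the unitary case. The results are combined in Theorem \ref{thmmain}, and the last section contains remarks and open problems.

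\section{Forms}

Let $m,n\geq2$, let $k$ be a field of characteristic $p\geq0$ with prime field $k_0$, and let $l\neq p$ be a prime. A purely inseparable extension changes neither the absolute Galois group $G_k$ nor \'etale cohomology, so we assume that $k$ is perfect. Let $X\subset\P^{n-1}$ be the Fermat hypersurface over $k_0$, and let $\Lin$ be its stabilizer in $\mathrm{PGL}_n(\bar k)$. With $S_n$ acting by $(sx)_{s(i)}=x_i$, it contains
\[
  \tilde A:=A\rtimes S_n,\qquad\text{where }A=A_m:=\mu_m^n/\mum .
\]
Automorphisms and Galois elements act from the left on points, and by transport of structure on homology and cohomology.

\begin{defi}
A \emph{form} of $X$ over $k$ is a closed subscheme $Y$ of a Severi--Brauer variety $\mathcal P$ over $k$ such that some isomorphism $f:\bar{\mathcal P}\to\P^{n-1}_{\bar k}$ carries $\bar Y$ to $\bar X$. It defines the continuous cocycle $b_\sigma:=f\circ\op\sigma{f}^{-1}\in\Lin$. We call $Y$ \emph{monomial} if $f$ can be chosen such that all $b_\sigma$ lie in $\tilde A$, and we then write $b_\sigma=t_\sigma s_\sigma$ with $t_\sigma\in A$ and $s_\sigma\in S_n$.
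\end{defi}

The forms of the equation $P$ are the case $\mathcal P=\P^{n-1}$. If we identify the cohomology groups of $\bar Y$ and $\bar X$ by $f$, then $\sigma\in G_k$ acts on the former by
\begin{equation}\label{eqtwist}
  \rho_Y(\sigma)=b_\sigma\circ\sigma ,
\end{equation}
where on the right $\sigma$ acts through its image in $G_{k_0}$.

\begin{bem}\label{bemreduce}
If $m=p^em_1$ with $p\nmid m_1$, then $Y_{\mathrm{red}}$ is a form of degree $m_1$ and has the same cohomology as $Y$. For $m_1=1$ this is the cohomology of $\P^{n-2}$. So nothing is lost by assuming, as we do from now on, that $p\nmid m$.

If $m=2$, then $\Lin=\mathrm{PO}_n$ acts on cohomology through its group of components. This group is trivial for odd $n$, and it is represented by $\mathrm{diag}(\pm1,1,\ldots,1)$ for even $n$. So every form of degree $2$ has the cohomology of a diagonal one.
\end{bem}

The next lemma is well known, compare \cite[3.1]{Br1}, where the first case is credited to Shioda. We write $g^{(r)}$ for the matrix with entries $g_{ij}^r$.

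\begin{lemma}\label{lemmalin}
Let $m\geq3$. Then $\Lin=\tilde A$, unless $p>0$ and $r:=m-1$ is a power of $p$. In that case $\Lin$ is the image of the finite unitary group $\mathrm U_n(r)=\{g\mid g^{\mathsf T}g^{(r)}=1\}$.
\end{lemma}

\begin{proof}
An element of $\Lin$ is represented by a matrix $g$ with $P(gx)=P(x)$. Differentiation shows that each $(gx)_i^{m-1}$ is a linear combination of the $x_j^{m-1}$. Write $m-1=re$, with $r$ a power of $p$ and $p\nmid e$ (take $r=1$ if $p=0$). Extracting $r$-th roots, we see that $(gx)_i^e$ is a linear combination of the $x_j^e$. If $e\geq2$, the coefficient $e\,g_{ij}^{e-1}g_{ij'}$ of $x_j^{e-1}x_{j'}$ must vanish for $j\ne j'$, so $g$ is a monomial matrix. If $e=1$, then $P(gx)=x^{\mathsf T}g^{\mathsf T}g^{(r)}x^{(r)}$, and the monomials $x_ix_j^r$ are distinct.
\end{proof}

\begin{reminder}\label{remtrace}(see \cite[3.3]{Br1})\\
Let $L$ be an \'etale $k$-algebra of degree $n$, and let $c\in L^\times$. Identify $L\otimes\bar k$ with $\bar k^n$ by the $n$ homomorphisms $L\to\bar k$. Then $\sigma\in G_k$ acts on $L\otimes\bar k$ as $s_\sigma\sigma$ for a permutation $s_\sigma$. Choose $\gamma\in\bar k^n$ with $\gamma^m=c$. The map $f(z)=\gamma z$ shows that the \emph{trace form}
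\[
  \Tr_{L/k}(cz^m)=0
\]
is a monomial form, with $t_\sigma=\gamma/s_\sigma\sigma(\gamma)$.

Over a finite field every monomial form is a trace form. Indeed, let $\sigma$ be the Frobenius and lift $b_\sigma$ to $ts\in\mu_m^n\rtimes S_n$. Let $L$ be the fixed algebra of $s\sigma$ in $\bar k^n$, solve $t=\gamma/s\sigma(\gamma)$ by Lang's theorem, and put $c=\gamma^m$.
\end{reminder}

\section{Integral cohomology of the Fermat hypersurface}

\begin{reminder}\label{remH}
The groups $H^i(\bar X,\Z_l)$ are torsion-free. For $i\neq n-2$ they vanish unless $i$ is even and $0\le i\le 2n-4$, in which case they are $\Z_l(-i/2)$ with trivial action of $\Lin$. So we only have to study
\[
  H:=H^{n-2}(\bar X,\Z_l(n-1)).
\]
Let $H'$ be the quotient of $H$ by the image of $H^{n-2}(\P^{n-1}_{\bar k},\Z_l(n-1))$.

For odd $n$ we have $H'=H$, and we put $\Hp:=H$. For even $n$, let $h$ be the hyperplane class, put $\eta:=h^{(n-2)/2}$, and let $\Hp$ be the kernel of $H\to\Z_l(n/2)$, $x\mapsto x\cdot\eta$. The class $\eta$ is indivisible by the weak Lefschetz theorem. By Poincar\'e duality this map is therefore onto, and $H'$ is dual to $\Hp$ up to a twist. Since $\eta\cdot\eta=m$, the module $\Hp$ embeds in $H'$ with quotient $\Z_l(n/2)/m$, and
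\begin{equation}\label{eqglue}
  H\;\cong\;H'\times_{H'/\Hp}\Z_l(n/2).
\end{equation}
Two surjections $\Z_l(n/2)\to H'/\Hp$ differ by a unit of $\Z_l$. Hence the pair $\Hp\subseteq H'$ determines $H$.

In both cases we put $V:=\Hp\otimes\Q_l$. Then $V(-1)$ is the dual of $H^{n-2}_{\mathrm{prim}}(\bar X,\Q_l)$.
\end{reminder}

Let $F=F_n\subset\mathbb A^n$ be the affine hypersurface $P=1$, and let $D\subset F$ be the divisor $x_1\cdots x_n=0$. We write $H_i$ for \'etale homology over the algebraic closure with coefficients in $\Z_l$, that is, for the homology of the dual of the cohomology complex.

The varieties $X$, $\P^{n-1}\setminus X$, $F$ and the strata of $D$ are defined over $\Z[1/m]$, and there they are complements of relative normal crossings divisors in smooth projective schemes. Their homology, and the relative homology groups below, are therefore locally constant over $\Z[1/ml]$ and commute with base change. We fix $\bar\Q\subset\C$ and, if $p>0$, a place of $\bar\Q$ over $p$. This identifies these groups with singular homology groups over $\C$, compatibly with morphisms defined over $\Z[1/m,\mum]$ and with the decomposition group of the place.

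\begin{reminder}\label{rempham}(Pham \cite{Ph})\\
The space $F(\C)$ retracts by deformation onto $K:=\{x\in F(\C)\mid x_i^m\in\R_{\geq0}\text{ for all }i\}$. The deformation commutes with $\mu_m^n\rtimes S_n$ and preserves the coordinate hyperplanes. The set $K$ is the join of $n$ copies of $\mum$. Its top simplices are the translates of $\Delta:=F(\C)\cap\R_{\geq0}^n$, and its $(n-2)$-skeleton is $K\cap D$. The augmented chain complex of $K$ is the $n$-th tensor power of $\Z[\mum]\to\Z$. Hence, if $I$ is the augmentation ideal of $\Z_l[\mum]$,
\[
  H_{n-1}(F,D)=\Z_l[\mu_m^n]\,\Delta\ \text{ is free of rank one},\qquad
  M:=H_{n-1}(F)=I^{\otimes n}\Delta .
\]
A permutation $s$ sends $\Delta$ to $\sgn(s)\Delta$.
\end{reminder}

We regard elements of a group ring as functions on the $\bar\Q_l$-valued characters of the group. The following construction is Anderson's \cite{A1,A2}: $B^{(2)}$ is the $l$-part of his adelic beta function at level $m$, and the idea behind \eqref{eqproduct} is also his.

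\begin{lemmadefi}\label{defB}
For $\sigma\in G_{k_0}$ define $B^{(n)}_\sigma\in\Z_l[\mu_m^n]^\times$ by $\sigma\Delta=B^{(n)}_\sigma\Delta$. Let $B_\sigma$ be its image in $\Z_l[A]$.
\begin{enumerate}
\item $B^{(n)}$ is a continuous cocycle with $S_n$-invariant values.
\item If $p\nmid mw$, the map $u\mapsto u^w$ sends the cocycle of level $mw$ to that of level $m$.
\item We have $B_\sigma^{(2)}(\chi_1,1)=1$ and
\begin{equation}\label{eqproduct}
  B^{(n)}_\sigma(\chi_1,\ldots,\chi_n)=\prod_{j=2}^nB^{(2)}_\sigma(\chi_1\cdots\chi_{j-1},\chi_j).
\end{equation}
\end{enumerate}
\end{lemmadefi}

\begin{proof}
We have $\sigma(f\Delta)=\op\sigma f\,B^{(n)}_\sigma\Delta$, and $\sigma$ commutes with $S_n$. This gives (i). The morphism $(x_i)\mapsto(x_i^w)$ respects $D$ and $\Delta$, which gives (ii).

For (iii), take the component on $\{x_2=0\}$ of the boundary map of $(F_2,D)$. It sends $(u_1,u_2)\Delta$ to the point $(u_1,0)$, up to a fixed sign. As $(1,0)$ is rational, $B^{(2)}_\sigma(\chi_1,1)=1$. Next consider
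\[
  F_{n-1}\times F_2\longrightarrow F_n,\qquad(x,y)\longmapsto(y_1x_1,\ldots,y_1x_{n-1},y_2).
\]
This morphism sends $D\times F_2\cup F_{n-1}\times D$ into $D$, and the class $\Delta\times\Delta$ to $\pm\Delta$. It is equivariant for the homomorphism $\mu_m^{n-1}\times\mu_m^2\to\mu_m^n$ given by the same formula. So this homomorphism maps $B_\sigma^{(n-1)}\otimes B_\sigma^{(2)}$ to $B_\sigma^{(n)}$, and \eqref{eqproduct} follows by induction.
\end{proof}

Let $u_i\in A$ generate the $i$-th copy of $\mum$, and put $N_i:=1+u_i+\ldots+u_i^{m-1}$. We define two ideals of $\Z_l[A]$ by
\[
  J_0:=(1-u_1)\cdots(1-u_n)\,\Z_l[A]\quad\subseteq\quad J:=\{f\mid N_1f=\ldots=N_nf=0\}.
\]

\begin{satz}\label{satzlattice}
There is an isomorphism $H'\cong J$ that carries $\Hp$ onto $J_0$, and under which $ts\sigma\in\tilde A\rtimes G_{k_0}$ acts by
\[
  \boxed{\,f\longmapsto\sgn(s)\,t\,B_\sigma\cdot\op{s\sigma}f\,}.
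\]
Moreover there is a surjection $M\to\Hp$ that commutes with all matrices preserving $P$.
\end{satz}

\begin{proof}
Let $U:=\P^{n-1}\setminus X=F/\mum$. Restriction from $\P^{n-1}$ to $X$ is injective on $H^{n-1}$. So the exact sequence for cohomology with compact support gives
\[
  H'\cong H^{n-1}_c(\bar U,\Z_l(n-1))=H_{n-1}(U).
\]
Projection and transfer for the covering $F\to U$ are maps
\[
  M\xrightarrow{\ \pi\ }H'\xrightarrow{\ \tau\ }M^{\mum},
\]
and $\tau\pi$ is the norm $N$ of the diagonal $\mum$. Both maps commute with $G_{k_0}$ and with all matrices preserving $P$. We claim that $\tau$ is bijective and that $\pi(M)=\Hp$. This can be checked over $\C$.

The diagonal $\mum$ permutes the simplices of $K$ freely. So the transfer identifies the chain complex of $K/\mum$ with the invariants in the chain complex of $K$. There are no chains of degree $n$, hence $\tau$ is bijective. By dimension shifting in Tate cohomology,
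\[
  H'/\pi(M)\cong\hat H^0(\mum,I^{\otimes n})\cong\hat H^{-n}(\mum,\Z_l).
\]
This group is zero for odd $n$, which proves the claim in that case.

For even $n$ it is $\Z_l/m$, so $\pi(M)$ and $\Hp$ have the same index in $H'$. Let $\varepsilon\in H^1(U,\Z/m)$ be the class of the covering $F\to U$. This covering is given by an $m$-th root of $P$, so $\varepsilon$ has residue $\pm1$ along $X$. The isomorphism $H'\to H_{n-1}(U)$ sends a cycle $x$ on $X$ to the tube around it. The value of $\varepsilon\cup h^{(n-2)/2}$ on this tube is therefore $\pm x\cdot\eta$ modulo $m$. Since $\varepsilon$ pulls back to zero on $F$, we get $\pi(M)\subseteq\Hp$, and equality follows.

Finally identify $\Z_l[A]$ with $\Z_l[\mu_m^n]^{\mum}\Delta$ by $u\mapsto Nu\Delta$. The ideal $I$ is the kernel of the norm on $\Z_l[\mum]$, and it is a direct summand as a $\Z_l$-module. So $I^{\otimes n}$ is the common kernel of the $n$ partial norms, and $M^{\mum}$ corresponds to $J$. Also $I^{\otimes n}$ is generated by $\prod(1-u_i)$, so $NM$ corresponds to $J_0$. The formula for the action follows from \ref{rempham} and \ref{defB}.
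\end{proof}

Write characters of $A$ as $\chi=(\chi_1,\ldots,\chi_n)$ with $\prod\chi_i=1$. Let $\check A^*$ be the set of those for which no $\chi_i$ is trivial. Then $V\otimes\bar\Q_l$ has as a basis the idempotents $e_\chi$ with $\chi\in\check A^*$. The element $ts\sigma$ permutes the lines $\bar\Q_le_\chi$ as $s\sigma$ permutes the characters. If $s\sigma$ fixes $\chi$, the eigenvalue on $e_\chi$ is
\begin{equation}\label{eqeigen}
  \sgn(s)\,\chi(t)\,B_\sigma(\chi).
\end{equation}
For $t=1$ and $\sigma=1$ this is the sign rule of \cite[4.9]{Br1}.

\section{Gauss sums}

In this section $k=\F_q$, the element $\sigma$ is the arithmetic Frobenius $x\mapsto x^q$, and $\psi$ is a non-trivial additive character of $k$. We fix an embedding $\bar\Q\subset\bar\Q_l$.

\begin{lemma}\label{lemmacount}
If the form $Y$ is given by a polynomial $Q$ over $k$, then
\[
  \Tr\bigl(\rho_Y(\sigma)\mid V\bigr)=\frac{(-1)^n}{q-1}\sum_{a\in k^\times}\sum_{z\in k^n}\psi(aQ(z)).
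\]
\end{lemma}

\begin{proof}
The Lefschetz trace formula reads $\#Y(k)=\#\P^{n-2}(k)+(-1)^nq^{-1}\Tr(\rho_Y(\sigma)\mid V)$. By orthogonality of characters, the double sum equals $q\bigl(1+(q-1)\#Y(k)\bigr)-q^n$.
\end{proof}

\begin{lemmadefi}\label{defgauss}
Let $s\in S_n$, and let $L=\prod_\nu L_\nu$ be the fixed algebra of $s\sigma$ in $\bar k^n$. The fields $L_\nu$ correspond to the cycles of $s$. For a character $\chi$ of $\mu_m^n$ fixed by $s\sigma$, and for $y\in L^\times$, put
\[
  \tilde\chi(y):=\chi\bigl(s\sigma(\gamma)/\gamma\bigr),\qquad\text{where }\gamma\in\bar k^n,\ \gamma^m=y.
\]
Then $\chi\mapsto\tilde\chi$ is a bijection from the fixed characters onto the characters of $L^\times/L^{\times m}$. The restriction $\tilde\chi_\nu$ to $L_\nu^\times$ is trivial if and only if the $\chi_i$ in the corresponding cycle are trivial. The restriction to $k^\times$ is trivial if and only if $\chi$ is a character of $A$. In the latter case we define
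\[
  \boxed{\ \gs_q(s,\chi):=\prod_\nu\bigl(-g(\tilde\chi_\nu)\bigr),\qquad
  g(\tilde\chi_\nu):=\sum_{y\in L_\nu^\times}\tilde\chi_\nu(y)\,\psi(\Tr_{L_\nu/k}y)\ }.
\]
This product does not depend on $\psi$.
\end{lemmadefi}

\begin{proof}
The endomorphism $s\sigma-1$ of $(\bar k^\times)^n$ is onto and has kernel $L^\times$. The snake lemma, applied to the Kummer sequence, gives $L^\times/L^{\times m}\cong\mu_m^n/(s\sigma-1)$. This isomorphism is compatible with the decomposition into cycles and with the corresponding isomorphism for the diagonal $k\subseteq L$. Replacing $\psi(x)$ by $\psi(ax)$ multiplies $\gs_q(s,\chi)$ by $\tilde\chi(a)^{-1}=1$.
\end{proof}

Explicitly, if $i$ lies in a cycle of length $d$, then $L_\nu=\F_{q^d}$ via the $i$-th coordinate, and $\tilde\chi_\nu(y)=\chi_i\bigl((\sqrt[m]y)^{q^d-1}\bigr)$. Note that $m$ need not divide $q^d-1$.

\begin{satz}\label{satzgauss}
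If $\chi$ is a character of $A$ fixed by $s\sigma$, then
\[
  \boxed{\,B_\sigma(\chi)=\gs_q(s,\chi)\,}.
\]
\end{satz}

\begin{proof}
By \ref{defB}(i) and (iii), deleting the trivial components of $\chi$ does not change $B_\sigma(\chi)$. It does not change $\gs_q(s,\chi)$ either, because $-g(1)=1$. For $\chi=1$ both sides are $1$. So we may assume $\chi\in\check A^*$.

Let $c\in L^\times$, and let $Y$ be the trace form of $(L,c)$. By \ref{remtrace} we have $\chi(t_\sigma)=\tilde\chi(c)^{-1}$, so \eqref{eqtwist} and \eqref{eqeigen} give
\[
  \Tr(\rho_Y(\sigma)\mid V)=\sgn(s)\sum_\chi\tilde\chi(c)^{-1}B_\sigma(\chi).
\]
Here and below $\chi$ runs over the fixed elements of $\check A^*$. On the other hand, for $y\in L_\nu^\times$,
\[
  \sum_{z\in L_\nu}\psi\bigl(\Tr_{L_\nu/k}(yz^m)\bigr)=\sum_{\xi^m=1,\ \xi\neq1}\xi(y)^{-1}g(\xi).
\]
Insert this in \ref{lemmacount}. Summation over $a$ leaves the characters that are trivial on $k^\times$, and we obtain
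\[
  \Tr(\rho_Y(\sigma)\mid V)=(-1)^n\sum_\chi\tilde\chi(c)^{-1}\prod_\nu g(\tilde\chi_\nu)
  =\sgn(s)\sum_\chi\tilde\chi(c)^{-1}\gs_q(s,\chi).
\]
The two expressions agree for all $c$, and the characters $\tilde\chi$ are linearly independent.
\end{proof}

\section{Gauss sums determine the lattice}

Now $k$ is arbitrary again. By a \emph{Frobenius element} of $G_{k_0}$ we mean a positive power of the arithmetic Frobenius if $k_0=\F_p$. If $k_0=\Q$, we mean a positive power of an arithmetic Frobenius at a place of $\bar\Q$ not dividing $ml$. In both cases it induces a map $x\mapsto x^q$ on the algebraic closure of a finite field, and the Frobenius elements are dense in $G_{k_0}$.

\begin{defi}\label{defw}
If $l\nmid m$, put $w:=1$. If $l\mid m$, let $m'$ be the prime-to-$l$ part of $m$. Let $k_1$ be $k_0(\mu_{lm'})$ for odd $l$, and $k_0(\mu_{4m'})$ for $l=2$. Let $w$ be the number of roots of unity of $l$-power order in $k_1$. (For $k_0=\Q$ this gives $w=l$, respectively $w=4$.)

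A \emph{Gauss cocycle} is a continuous cocycle $B':G_{k_0}\to\Z_l[A_{mw}]^\times$ with $S_n$-invariant values such that
\[
  B'_\sigma(\chi)=\gs_q(s,\chi)
\]
for all Frobenius elements $\sigma$, all $s\in S_n$ and all characters $\chi$ of $A_{mw}$ fixed by $s\sigma$.
\end{defi}

By \ref{satzgauss}, the cocycle $B$ of level $mw$ is a Gauss cocycle. We will show that any other one serves equally well. The main step is an analogue of Hilbert's Theorem 90 for group rings.

\begin{lemma}\label{lemma90}
Let a finite group $C$ act on a finite abelian $l$-group $W$. Let $\OO$ be the ring of integers of a finite unramified extension of $\Q_l$, with trivial action of $C$, and let $I_W$ be the augmentation ideal of $\OO[W]$. Then
\[
  H^1(C,W)\longrightarrow H^1(C,1+I_W)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\Phi$ be the endomorphism of $\OO[W]$ that is the Frobenius on $\OO$ and the $l$-th power on $W$. The integral logarithm of Oliver and Taylor, $\mathcal L(x)=\frac1l\log\bigl(x^l/\Phi x\bigr)$, fits into an exact sequence
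\[
  1\longrightarrow W\longrightarrow1+I_W\xrightarrow{\ \mathcal L\ }I_W\xrightarrow{\ \omega\ }W\longrightarrow1,
  \qquad\omega\Bigl(\sum a_uu\Bigr)=\prod u^{\Tr_{\OO/\Z_l}a_u}.
\]
This is \cite[Theorems 6.6 and 7.3]{Ol} for the group $W$, after splitting off the same statement for the trivial group. It holds for $l=2$ as well. All the maps commute with $C$.

The $\OO$-basis $\{u-1\mid u\ne1\}$ of $I_W$ is permuted by $C$, so $H^1(C,I_W)=0$ by Shapiro's lemma. Choose $a\in\OO$ of trace $1$. For $u\in W^C$ we have $\omega(a(u-1))=u$, so $I_W^C\to W^C$ is onto. Together these facts give $H^1(C,\ker\omega)=0$. Now apply cohomology to $1\to W\to1+I_W\to\ker\omega\to0$.
\end{proof}

\begin{satz}\label{satzrigid}
Let $B'$ be a Gauss cocycle, and denote its image in $\Z_l[A_m]^\times$ by the same letter. Then there is an $S_n$-invariant unit $v\in\Z_l[A_m]^\times$ with
\[
  B'_\sigma=B_\sigma\cdot\op\sigma v/v\qquad\text{for all }\sigma\in G_{k_0}.
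\]
In particular, \ref{satzlattice} remains true with $B'$ in place of $B$.
\end{satz}

\begin{proof}
At level $mw$ put $\delta(s,\sigma):=B'_\sigma/B_\sigma$. This is a cocycle of $S_n\times G_{k_0}$. Since Frobenius elements are dense,
\begin{equation}\label{eqdelta}
  \delta(s,\sigma)(\chi)=1\qquad\text{whenever $s\sigma$ fixes $\chi$}.
\end{equation}
If $\sigma$ fixes $\mu_{mw}$, it fixes every $\chi$, and so $\delta(1,\sigma)=1$. Thus $\delta$ is a cocycle of the finite group $\Gamma:=S_n\times\Gal(k_0(\mu_{mw})/k_0)$. We have to show that it becomes a coboundary at level $m$.

Write $A_{mw}=A'\times W$, where $W$ is the $l$-part. Choose $\OO$ unramified and containing the values of the characters of $A'$. The kernel of $A_{mw}\to A_m$ is $W[w]$, so
\[
  \OO[A_{mw}]=\prod_\chi\OO[W],\qquad\OO[A_m]=\prod_\chi\OO\bigl[W/W[w]\bigr],
\]
with $\chi$ running over the characters of $A'$. The group $\Gamma$ permutes the factors. We first show that $\delta$ becomes a coboundary in $\OO[A_m]^\times$. By Shapiro's lemma it suffices to treat, for each $\chi$, the $\chi$-component $\delta_\chi$ as a cocycle of the stabilizer $C\subseteq\Gamma$ of $\chi$.

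By \eqref{eqdelta}, $\delta_\chi$ has values in $1+I_W$. If $l\nmid m$, then $W=1$ and $\delta_\chi=1$. So let $l\mid m$, and let $l^a$ be the $l$-part of $mw$. By \ref{lemma90}, $\delta_\chi$ is cohomologous to a cocycle $\kappa:C\to W$.

Consider the central subgroup $C_1:=\Gal(k_0(\mu_{mw})/k_1)$ of $C$. The field $k_1$ contains $\mu_w$ but not $\mu_{lw}$, and $l\mid w$, with $4\mid w$ if $l=2$. Hence $C_1$ is cyclic of order $l^a/w$, with a generator that acts on $W\cong(\Z/l^a)^{n-1}$ as multiplication by $1+w$. Its norm acts as $\bigl((1+w)^{l^a/w}-1\bigr)/w$, which is $l^a/w$ times a unit. The kernel of the norm is thus $wW$, and
\[
  H^1(C_1,W)=0,\qquad W^{C_1}=W[w].
\]
By inflation and restriction, $\kappa$ is cohomologous to a cocycle with values in $W[w]$. Such a cocycle becomes trivial in $\OO[W/W[w]]$, as required.

It remains to descend from $\OO$ to $\Z_l$. Let $A_m\rtimes\Gamma$ act on $\Z_l[A_m]$, once in the natural way and once twisted by $\delta$. We have shown that these two lattices become isomorphic over $\OO$. So the direct sums of $[\OO:\Z_l]$ copies of them are isomorphic, and by the Krull--Schmidt theorem the lattices themselves are isomorphic. An isomorphism is $A_m$-linear, hence it is multiplication by a unit $v$, and $\delta(s,\sigma)=\op{s\sigma}v/v$ for a suitable direction of the isomorphism. Taking $\sigma=1$ shows that $v$ is $S_n$-invariant. Finally, multiplication by $v$ preserves the ideals $J_0$ and $J$.
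\end{proof}

For $p>0$, a Gauss cocycle is given by a single symmetric unit of $\Z_l[A_{mw}]$, namely its value on the Frobenius of $\F_p$. The conditions say that certain character values of the twisted norms of this unit are prescribed products of Gauss sums. So the integral Galois module is obtained from any solution of an explicit system of equations in a group ring.

\section{The Hermitian case}

Let $p>0$ and $m=r+1$, where $r>1$ is a power of $p$. Put $\mathrm U:=\mathrm U_n(r)$. In view of \eqref{eqtwist}, we have to determine $H$ as a module over $\mathrm U\rtimes G_{\F_p}$.

The \emph{rank} of a quadratic form over $\F_p$ is the least number of variables in which it can be written. Its \emph{type} is $0$ if the rank is odd. If the rank is even, the type is $1$ or $-1$ according as the form in those variables is split or not. The zero form has type $1$.

Part (i) of the next proposition is known, see \cite{HM,Ge}. The reduction of $V$ modulo $l$ is studied in \cite{HiM,IT}.

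\begin{satz}\label{satzhermit}\mbox{}
\begin{enumerate}
\item The Frobenius of $\F_{r^2}$ acts on $V$ as $(-r)^n$. The representation of $\mathrm U$ on $V$ is absolutely irreducible, with character
\[
  \Tr(g\mid V)=\frac{(-1)^n}{r+1}\sum_{\lambda\in\mu_{r+1}}(-r)^{\dim\ker(g-\lambda)}.
\]
\item Every form $Y$ over $k=\F_q$ is given by a polynomial $Q=\sum c_{ij}X_iX_j^r$. Let $d_a$ and $\epsilon_a$ be the rank and the type of the quadratic form $\Tr_{k/\F_p}(aQ)$ on the $\F_p$-vector space $k^n$. Then the Frobenius $\sigma$ of $k$ satisfies
\[
  \boxed{\ \Tr(\rho_Y(\sigma)\mid V)=\frac{(-q)^n}{q-1}\sum_{a\in k^\times}\epsilon_a\,p^{-d_a/2}\ }.
\]
For $q=p$, these traces single out the Frobenius of $\F_p$ among the operators $\phi$ on $V$ with $\phi g=g^{(p)}\phi$ for all $g\in\mathrm U$.
\item Up to a scalar, $\Hp$ is the only $\mathrm U$-stable lattice in $V$ that has no non-zero quotient on which all transvections act trivially. For even $n$, the lattice $H'$ is the unique multiple of the dual of $\Hp$ that contains $\Hp$ with index $\#(\Z_l/m)$. Here the dual is taken with respect to any non-zero invariant bilinear form.
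\end{enumerate}
\end{satz}

\begin{proof}
\emph{Traces.} Let $k=\F_q$ and $g\in\mathrm U$. By Lang's theorem $g=f\circ\op\sigma f^{-1}$ for some $f\in\mathrm{GL}_n(\bar k)$. Then $Q:=P\circ f$ has the shape stated in (ii), is defined over $k$, and gives the form with $\rho_Y(\sigma)=g\sigma$. By \ref{lemmalin}, every form over $k$ arises in this way.

A quadratic form $R$ of rank $d$ and type $\epsilon$ on a space with $q^n$ elements has $p^{-1}q^n\bigl(1+\epsilon(p-1)p^{-d/2}\bigr)$ zeros. So if $\psi_0$ is a non-trivial character of $\F_p$, the mean of $\sum_z\psi_0(aR(z))$ over $a\in\F_p^\times$ is $\epsilon q^np^{-d/2}$. The formula in (ii) now follows from \ref{lemmacount}.

Next let $q=r^2$, and put $\beta(x,y):=\sum x_iy_i^r$. The map $f$ identifies $k^n$ with $E:=\{x\in\bar k^n\mid g\sigma x=x\}$. On $E$, the form $\beta$ is $k$-valued and non-degenerate, and $\beta(y,x)^r=\beta(g^{-1}x,y)$. Hence, for $a\in k^\times$, the function $\Tr_{k/\F_r}(aP(x))$ on $E$ is the value at $(x,x)$ of the Hermitian form $\beta\bigl((a+a^rg^{-1})x,y\bigr)$. Its radical is $\ker(g-\lambda)$ with $\lambda=-a^{r-1}$, and each $\lambda\in\mu_{r+1}$ occurs $r-1$ times. The character sum of a Hermitian form in $n$ variables with a $d$-dimensional radical is $(-r)^{n+d}$, as one sees by diagonalizing. So \ref{lemmacount} gives
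\[
  \Tr(g\sigma\mid V)=(-r)^n\cdot\frac{(-1)^n}{r+1}\sum_\lambda(-r)^{\dim\ker(g-\lambda)}.
\]
For $g=1$ the right side is $(-r)^n\dim V$, because $\#\check A^*=(r^n+(-1)^nr)/(r+1)$. By \ref{satzgauss}, $\sigma$ acts diagonally with eigenvalues of absolute value $r^n$. Therefore $\sigma=(-r)^n$, and the character formula follows.

\emph{Coinvariants.} Let $\Sigma:=\mathrm{SU}_2(r)\cong\mathrm{SL}_2(r)$ act on the first two coordinates. It is generated by transvections. We claim that the coinvariants $M_\Sigma$ vanish.

For $n=2$, the curve $F_2$ is isomorphic over $\bar\F_p$ to the Drinfeld curve $xy^r-x^ry=1$. The group $\Sigma$ acts freely on it, with quotient $\mathbb A^1$ \cite[Chapter 2]{Bo}. The spectral sequence of this covering gives an exact sequence
\[
  H_2(\Sigma,\Z_l)\longrightarrow H_1(F_2)_\Sigma\longrightarrow H_1(\mathbb A^1)=0 .
\]
The Sylow $l$-subgroups of $\Sigma$ are cyclic or generalized quaternion, so $H_2(\Sigma,\Z_l)=0$.

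For $n\geq3$ we use the $\Sigma$-equivariant morphism
\[
  F_2\times F_{n-1}\longrightarrow F_n,\qquad(x,y)\longmapsto(y_1x_1,y_1x_2,y_2,\ldots,y_{n-1}).
\]
It maps the locus $y_1=0$ into $D'':=\{x_1=x_2=0\}$, which is affine of dimension $n-3$. So it induces
\[
  H_1(F_2)\otimes H_{n-2}(F_{n-1},\{y_1=0\})\longrightarrow H_{n-1}(F_n,D'')=M .
\]
This map sends $(1-u_1)(1-u_2)\Delta\otimes\prod_{j=2}^{n-1}(1-u_j)\Delta$ to $\pm\prod_{i=1}^n(1-u_i)\Delta$. Its image is stable under $\mu_m^n$, so it is onto. The claim now follows from the case $n=2$. By \ref{satzlattice}, also $(\Hp)_\Sigma=0$. Thus $\Hp$ has the property stated in (iii).

\emph{Uniqueness.} Let $Z$ be the group of order $r$ formed by the transvections along a fixed isotropic line, and let $\Pi\subset\mathrm U$ be the stabilizer of that line. Let $e\in\Z_l[Z]$ be the idempotent of the trivial character. The character formula gives $\dim V-\Tr(z\mid V)=r^{n-1}$ for $1\neq z\in Z$. Hence
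\[
  \dim(1-e)V=(r-1)r^{n-2}.
\]
The group $\Pi$ permutes the $r-1$ non-trivial characters of $Z$ transitively. Its unipotent radical is a central extension of $\F_{r^2}^{n-2}$ by $Z$, whose commutator pairing stays non-degenerate after composition with any of these characters. So every non-zero representation of $\Pi$ over $\bar\F_l$ without $Z$-invariants has dimension at least $(r-1)r^{n-2}$. It follows that the reduction of the $\Pi$-module $(1-e)V$ is absolutely irreducible. In particular, all $\Pi$-stable lattices in $(1-e)V$ are proportional.

Every transvection is conjugate to an element of $Z$. So a $\mathrm U$-stable lattice $\Lambda$ has the property in (iii) if and only if $(1-e)\Lambda$ generates it under $\mathrm U$. This proves the uniqueness of $\Hp$.

Since $V_\Sigma=0$, no constituent of $V\otimes\bar\Q_l$ is killed by $1-e$. Hence there is only one constituent, which completes (i). By Schur's lemma the invariant bilinear form is unique up to a scalar, and the description of $H'$ follows from \ref{remH}. Likewise the operator $\phi$ in (ii) is unique up to a scalar. As $\mathrm U$ spans $\mathrm{End}(V)$, some trace $\Tr(g\phi)$ is non-zero, and this trace fixes the scalar.
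\end{proof}

\section{Galois representation and zeta function}

We can now state the main result. By \ref{bemreduce} and \ref{lemmalin}, it covers every form of every Fermat hypersurface.

\begin{thm}\label{thmmain}
Let $k$ be a field of characteristic $p\geq0$, let $m,n\geq2$ with $p\nmid m$, and let $l\neq p$ be a prime. Let $Y$ be a form of $X$ over $k$, with cocycle $b$. In (i)--(iv) assume that $Y$ is monomial, $b_\sigma=t_\sigma s_\sigma$. For $m\geq3$ this is automatic unless $m-1$ is a power of $p$.
\begin{enumerate}
\item Let $B$ be the product \eqref{eqproduct} of beta functions, or the image of any Gauss cocycle. Let $G_k$ act on the ideals $J_0\subseteq J$ of $\Z_l[A]$ by
\[
  \boxed{\ \sigma\cdot f=\sgn(s_\sigma)\,t_\sigma\,B_\sigma\cdot\op{s_\sigma\sigma}f\ }.
\]
Then, as Galois modules, $H^{n-2}_{\mathrm{prim}}(\bar Y,\Z_l(n-1))\cong J_0$ and
\[
  \boxed{\ H^{n-2}(\bar Y,\Z_l(n-1))\cong
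  \begin{cases}J_0&\text{for odd }n,\\ J\times_{J/J_0}\Z_l(n/2)&\text{for even }n\end{cases}\ }.
\]
\item Let $\sigma\in G_k$ act on $\check A^*$ as $s_\sigma\sigma$, and let $G_{k_\chi}$ be the stabilizer of $\chi$. Then
\[
  H^{n-2}_{\mathrm{prim}}(\bar Y,\bar\Q_l(n-1))\cong\bigoplus_{\chi\in G_k\backslash\check A^*}\mathrm{Ind}_{G_{k_\chi}}^{G_k}\lambda_\chi,
  \qquad\lambda_\chi(\sigma)=\sgn(s_\sigma)\chi(t_\sigma)B_\sigma(\chi).
\]
\item If $k=\F_q$, write $Y$ as $\Tr_{L/k}(cz^m)=0$. For $\chi\in\check A^*$ let $e=e(\chi)$ be the length of its orbit, and put $L_e:=L\otimes\F_{q^e}$. Let $\tilde\chi$ be the character of $L_e^\times$ from \ref{defgauss}, taken over $\F_{q^e}$. Then $\zeta(Y,T)$ is given by \eqref{eqzeta} with
\[
  \boxed{\ P_Y(T)=\prod_{\chi\in G_k\backslash\check A^*}\Bigl(1-\frac{(-1)^n}{q^{e}\,\tilde\chi(c)}\sum_{y\in L_e^\times}\tilde\chi(y)\,\psi(\Tr_{L_e/k}y)\cdot T^{e}\Bigr)\ }.
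\]
\item If $k$ is a number field, there are algebraic Hecke characters $\alpha_\chi$ of the fields $k_\chi$ such that
\[
  \alpha_\chi(\mathfrak p)=q^{-1}\sgn(s_\sigma)\,\chi(t_\sigma)\,\gs_q(s_\sigma,\chi)
\]
for almost all primes $\mathfrak p$ of $k_\chi$. Here $q$ is the norm of $\mathfrak p$, and $\sigma$ is an arithmetic Frobenius at $\mathfrak p$. The Hasse--Weil zeta function, with all its Euler factors, is
\[
  \boxed{\ \zeta(Y,z)=\prod_{i=0}^{n-2}\zeta_k(z-i)\cdot\prod_{\chi\in G_k\backslash\check A^*}L(\alpha_\chi,z)^{(-1)^n}\ }.
\]
In particular it continues meromorphically to $\C$ and satisfies a functional equation.
\item If $m\geq3$ and $Y$ is not monomial, then $m-1$ is a power of $p$. In this case $H^{n-2}(\bar Y,\Z_l(n-1))$ is the lattice determined by \ref{satzhermit} and \eqref{eqglue}, with $\sigma$ acting as $b_\sigma\circ\sigma$. For finite $k$, the zeta function is given by \ref{satzhermit}(ii), applied to the finite extensions of $k$.
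\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from \eqref{eqtwist}, \eqref{eqglue}, \ref{satzlattice} and \ref{satzrigid}. Part (ii) follows from (i) and \eqref{eqeigen}. Part (v) follows from \eqref{eqtwist}, \ref{lemmalin} and \ref{satzhermit}.

For (iii), let $\sigma$ be the Frobenius of $k$. By duality, $P_Y(T)=\det(1-q^{-1}\rho_Y(\sigma)T\mid V)$. By (ii), the orbit of $\chi$ contributes the factor $1-q^{-e}\lambda_\chi(\sigma^e)T^e$. Now apply \ref{remtrace} and \ref{satzgauss} over $\F_{q^e}$. They give
\[
  \lambda_\chi(\sigma^e)=(-1)^n\,\tilde\chi(c)^{-1}\prod_\nu g(\tilde\chi_\nu),
\]
and the product of the Gauss sums of the fields $(L_e)_\nu$ is the sum over $L_e^\times$ in the statement.

For (iv), dualize (ii). It shows that $H^{n-2}_{\mathrm{prim}}(\bar Y,\bar\Q_l)$ is the sum of the representations induced from the characters $\lambda_\chi^{-1}(1)$. By \ref{satzgauss}, the value of $\lambda_\chi^{-1}(1)$ on the geometric Frobenius at $\mathfrak p$ is the stated number, for almost all $\mathfrak p$. This character occurs in the cohomology of a smooth projective variety over $k_\chi$, so it is Hodge--Tate at the places over $l$ \cite{Fa}. An $l$-adic character with this property is locally algebraic and comes from an algebraic Hecke character $\alpha_\chi$ \cite[Chapter III]{Se}. Almost all values of $\alpha_\chi$ are independent of $l$, hence so is $\alpha_\chi$. We may therefore compute each Euler factor with a prime $l$ different from its residue characteristic. The formula follows because $L$-functions are invariant under induction, and the last assertion is then Hecke's theorem.
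\end{proof}

\begin{bsp}
Take $k=\F_2$, $m=7$, $n=3$, $L=\F_8$ and $c=1$. In the basis $1,\alpha,\alpha^2$ with $\alpha^3=\alpha+1$, the trace form is \eqref{eqintro}. Here $\mu_7\not\subseteq k$ and $p<m$.

Put $\omega=(-1+\sqrt{-7})/2$. For a suitable character $\xi$ of $\F_8^\times$, we have $g(\xi^a)=2\omega$ for $a=1,2,4$ and $g(\xi^a)=2\bar\omega$ for $a=3,5,6$. The set $\check A^*$ has $30$ elements. Six of them are fixed, and they contribute $1+\omega T$ and $1+\bar\omega T$, three times each. The other six permutations of $(1,2,4)$ and $(3,5,6)$ form two orbits, which contribute $1+\omega^3T^3$ and its conjugate. The $18$ permutations of the triples $(a,a,-2a)$ form six orbits, which contribute $1+2\omega T^3$ and its conjugate, three times each. So
\[
  \zeta(Y,T)=\frac{(1-T+2T^2)^3\,(1+5T^3+8T^6)\,(1-2T^3+8T^6)^3}{(1-T)(1-2T)} .
\]
This gives $0$, $14$ and $21$ points over $\F_2$, $\F_4$ and $\F_8$, in agreement with a direct count.
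\end{bsp}

\section{Remarks and open problems}

The problem posed in \cite[\S5]{Br1} asks for the eigenvalue of the Frobenius, composed with a permutation $s$, on a line of $H^{n-2}(\bar X,\bar\Q_l)$ that this composition preserves. By \eqref{eqeigen} and \ref{satzgauss}, the answer is
\[
  q^{-1}\sgn(s)\,\gs_q(s,\chi).
\]
The case singled out there is $m=25$, $q\equiv6\pmod{25}$ and $\chi=(1,6,11,16,21,20)$. Then $s$ is a $5$-cycle, and the eigenvalue is $q^{-1}g(\xi)\,g(\xi^{-1}|_{\F_q^\times})$, where $\xi$ is the character of order $25$ of $\F_{q^5}^\times$ attached to $\chi_1$.

The zeta function in \ref{thmmain}(iii) could also be derived by Weil's method of counting points, together with the Hasse--Davenport relation. Part (i) carries strictly more information than any zeta function. For example, $x^8-3y^8$ and $x^8-48y^8$ define non-isomorphic number fields with the same zeta function \cite{Pe}. The corresponding groups $H^0(\bar Y,\Z_2)$ are transitive permutation modules of a $2$-group with non-conjugate stabilizers, so they are not isomorphic. A similar phenomenon for diagonal quartic surfaces appears in \cite{GS}.

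If $m,n\geq3$ and $(m,n)\neq(3,3),(4,4)$, every automorphism of $\bar X$ is linear (see \cite{Po} for references). In these cases Theorem \ref{thmmain} applies to every $k$-variety that becomes isomorphic to $X$ over $\bar k$. The Fermat quartic surface also has non-linear automorphisms. The twists by those are not forms of the equation, and we do not treat them. Neither do we treat $p$-adic cohomology in characteristic $p$. Finally, \ref{satzrigid} and \ref{satzhermit}(iii) characterize the cocycle $B$ and the Hermitian lattice up to isomorphism. It would be interesting to have, for $l\mid m$, a Gauss cocycle given by a single closed formula.

\end{document}
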